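\documentclass[12pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\propN}[1]{\ensuremath{(\mathrm{N}_{#1})}}
\newcommand{\propM}[1]{\ensuremath{(\mathrm{M}_{#1})}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\bf Minimum cylindrical decompositions\\for real algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

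\begin{abstract}
A cylindrical algebraic decomposition (CAD) represents a family of
semialgebraic sets as unions of simple cells. A minimum CAD, one that is coarser
than every other such representation, is a normal form for the family. Minimum
CADs always exist in the plane, and were recently shown to exist for algebraic
sets in $\R^3$. Whether algebraic sets admit them in higher dimensions has
remained open.

We settle this question. In prescribed coordinates the answer is negative,
already for a nonsingular hypersurface in $\R^4$. In generic linear coordinates
it is positive in every dimension, for any finite family of locally closed
semialgebraic sets. If the sets have dimension at most two, no change of
coordinates is needed. The proofs show that a cell boundary which can be deleted
above one point can be deleted everywhere, and this gives a recursive algorithm
for the minimum.
\end{abstract}

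\section{Introduction}

\subsection{Overview}

\paragraph{Motivation.}
Cylindrical algebraic decomposition was introduced by Collins~\cite{Collins} for
quantifier elimination over the reals, and is a basic data structure of
computational real algebraic geometry. A CAD cuts the line at finitely many
points, then cuts the cylinder above each resulting cell along graphs of
continuous functions, and continues in this way up to $\R^n$. It is
\emph{adapted} to a family of sets when each of them is a union of cells.

The CAD returned by an algorithm depends on the algorithm, and on the polynomials
chosen to describe the input. It usually has many unnecessary cuts. One would
like to delete these and arrive at an object which depends only on the sets and
the coordinates.

\paragraph{Minimum Decompositions.}
An adapted CAD is a \emph{minimum} if every adapted CAD refines it. Michel,
Mathonet and Z\'ena\"idi~\cite{MMZ1,MMZ2} proved that a minimum always exists for
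$n\leq 2$, and gave semialgebraic sets without one for every $n\geq 3$. They
raised the problem of finding conditions on the sets that guarantee a minimum.

CAD algorithms ordinarily begin with polynomials and decompose their zero sets,
so the principal case is that of algebraic sets. Michel~\cite{Michel} asked
whether every finite family of algebraic sets admits a minimum CAD, and proved
that this is so in $\R^3$.

The difficulty is that a cut must extend over the whole of its base cell. It may
be needed above most points of the base, and yet be superfluous above a special
point. We can then either keep the base in one piece, or isolate the special
point and omit the cut there, and no CAD improves on both choices.

\paragraph{Our Contribution.}
We answer Michel's question in all dimensions. Recall that a set is \emph{locally
closed} if it is open in its closure. Algebraic sets, closed sets and open sets
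all have this property. For a finite family $\F$ of locally closed semialgebraic
subsets of $\R^n$, we prove the following.
\begin{itemize}
\item If $\F$ is \emph{curtain-free}, meaning that certain discriminant loci
contain no vertical segments, then it has a minimum CAD
(Theorem~\ref{thm:curtainfree}).
\item For all $g$ in a nonempty Zariski open subset of $\GL_n(\R)$, the family
$g\F$ has a minimum CAD (Theorem~\ref{thm:generic}). In particular, in generic
coordinates any finite set of polynomials has a unique coarsest sign-invariant
CAD.
\item If the members of $\F$ have dimension at most two, then $\F$ has a minimum
CAD in the given coordinates (Theorem~\ref{thm:surfaces}).
\end{itemize}
In each case the minimum restricts to the minimum of every fibre, and can be
computed from any adapted CAD with one test for each cut
(Construction~\ref{con:normalise}).

Two examples show the limits of these statements. The nonsingular hypersurface
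\[
 zw^2+y^2(z+x^2)w^4=1
\]
in $\R^4$ has no minimum CAD (Example~\ref{ex:hypersurface}). So genericity cannot
be omitted, and the bound on the dimension is sharp, even for algebraic sets.
There is also a semialgebraic set, not locally closed, which has no minimum CAD
throughout an open set of linear coordinate systems (Example~\ref{ex:robust}).

The main step is a semicontinuity principle, Proposition~\ref{prop:semi}. We
attach an integer weight to each fibre, which counts its cells and their
memberships in the sets of $\F$. If fibres converge without any cell collapsing,
the weight cannot drop in the limit, and it is unchanged only when the
decompositions converge too. It follows that the points above which a cut is
superfluous form an open and closed subset of its base.

\subsection{Related work}

The simplification of CADs by merging cells was studied by Brown~\cite{Brown}. We
use the order-theoretic formulation of~\cite{MMZ1,MMZ2}, with continuous cuts,
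and do not treat the $C^r$ variants also considered in~\cite{MMZ2}.

The closest earlier result is that of Michel~\cite{Michel}. It covers closed sets
in $\R^3$ whose intersection with each vertical line is finite or the whole line,
and uses closedness and local connectivity to paste continuous functions.
Section~\ref{sec:surfaces} uses an argument of the same kind. That argument
controls cuts which lie in the given sets. For sets of higher dimension one must
also control cuts at intermediate levels, which need not bound closed sets or
form closed sets themselves. Our semicontinuity principle supplies this control.

The extension of root functions to the boundary of a cell, when no vertical line
obstructs it, goes back to the well-based decompositions of Schwartz and
Sharir~\cite{SS}; see also~\cite{DLS}. Lemma~\ref{lem:extension} is a version of
this familiar fact. The word \emph{curtain} comes from~\cite{NDS}.

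Dorn and Douglas~\cite{DD} obtain coarsest decompositions among \emph{meshes},
which obey boundary conditions that CADs need not obey. The recursion in
Construction~\ref{con:normalise}, which first normalises above each cell and then
deletes trivial cuts, has the same form as the normalisation of iterated zigzags
due to Heidemann, Reutter and Vicary~\cite{HRV}. We do not rely on results from
either paper.

\subsection{Notation}

Throughout, $\F$ is a finite family of semialgebraic subsets of $\R^n$. The
\emph{label} of $p\in\R^n$ is $\lambda(p)=\{S\in\F\mid p\in S\}$. Projections
forget the last coordinates, and the \emph{vertical line} above $u\in\R^k$ is
$\{u\}\times\R$.

Let $\eta_1<\dots<\eta_m$ be continuous real functions on a space $Z$, where
$m\geq 0$, and put $\eta_0=-\infty$ and $\eta_{m+1}=+\infty$. They divide
$Z\times\R$ into \emph{sections} and \emph{sectors}:
\begin{align*}
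Z^{2i}&=\{(z,t)\mid t=\eta_i(z)\} &&(1\leq i\leq m),\\
Z^{2i+1}&=\{(z,t)\mid \eta_i(z)<t<\eta_{i+1}(z)\} &&(0\leq i\leq m).
\end{align*}
Each $Z^a$ is homeomorphic over $Z$ to either $Z$ or $Z\times(0,1)$. We use the
Tarski--Seidenberg theorem and the basic theory of semialgebraic dimension
freely; see~\cite{BCR}.

\section{The fibrewise construction}

We first recall decompositions, in a form relative to a base cell. We then
describe a candidate for the minimum, whose cuts are determined one vertical line
at a time.

\begin{definition}
The point $\R^0$ is a \emph{cell}, and the sections and sectors defined by
continuous semialgebraic functions on a cell are again cells. A
\emph{decomposition} $\Dc$ over a cell $B\subseteq\R^k$ is a sequence
$\Dc_k=\{B\},\Dc_{k+1},\dots,\Dc_n$, where $\Dc_{j+1}$ is obtained by dividing
$A\times\R$ into sections and sectors in this way, for every $A\in\Dc_j$. It is
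\emph{adapted} if $\lambda$ is constant on each cell of $\Dc_n$. A \emph{CAD} is a
decomposition over $\R^0$.
\end{definition}

A decomposition $\Dc$ \emph{refines} another decomposition $\Cc$ over $B$ if each
cell of $\Dc_j$ lies in a cell of $\Cc_j$, for every $j$. A \emph{minimum} over
$B$ is an adapted decomposition refined by all the others.

Every cell is homeomorphic to some $\R^d$. A decomposition induces a
decomposition over each of its cells, and by restriction over any cell contained
in one of these. Adapted CADs always exist~\cite{Collins}. In particular, there
is an adapted decomposition over every point of $\R^k$.

\paragraph{Flat Maps.}
The next definition expresses that the cuts required by the fibres of $\F$ vary
continuously along a map. All domains are assumed nonempty.

\begin{definition}\label{def:flat}
We define when a continuous map $q:Z\to\R^k$ is \emph{flat}, and the
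\emph{weight} $\omega(q)$ of a flat map, by downward induction on $k$. A subset of
$\R^k$ is flat if its inclusion is.

For $k=n$, the map is flat if $\lambda\circ q$ has a constant value $L$. Its
weight is then $1+|L|$.

For $k<n$, call $(u,t)\in\R^{k+1}$ \emph{regular} if $\{u\}\times J$ is flat for
some open interval $J\ni t$, and \emph{singular} otherwise. Write $\Sigma(u)$ for
the set of $t$ such that $(u,t)$ is singular. Then $q$ is flat if the following
conditions hold:
\begin{enumerate}
\item there are continuous functions $\eta_1<\dots<\eta_m$ on $Z$ such that
$\Sigma(q(z))=\{\eta_1(z),\dots,\eta_m(z)\}$ for all $z\in Z$;
\item the $2m+1$ \emph{lifts} $q^a:Z^a\to\R^{k+1}$, given by
$q^a(z,t)=(q(z),t)$, are flat.
\end{enumerate}
Its weight is then $\sum_a\omega(q^a)$.
\end{definition}

\begin{lemma}\label{lem:flat}
Let $q:Z\to\R^k$ be continuous.
\begin{enumerate}
\item If $q$ is flat and $f:Y\to Z$ is continuous, then $q\circ f$ is flat and has
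the same weight.
\item Suppose $Z$ is connected, and is covered by open sets, or by finitely many
closed sets, on each of which $q$ is flat. Then $q$ is flat.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims are clear for $k=n$, and we use downward induction. For the first,
take the functions $\eta_i\circ f$. Each lift of $q\circ f$ factors through the
corresponding lift of $q$.

For the second, the number $|\Sigma(q(z))|$ is constant on each set of the cover,
and hence on $Z$. The increasing enumeration of $\Sigma(q(z))$ is continuous on
each set of the cover, and hence on $Z$. Each $Z^a$ is connected, and inherits a
cover of the same kind on whose members $q^a$ is flat.
\end{proof}

We write $\omega(u)$ for the weight of a flat point $u$. By the first part of the
lemma, $\omega(q(z))=\omega(q)$ whenever $q$ is flat.

\paragraph{Normalisable Families.}
For $0\leq k\leq n$, consider the following property of $\F$.
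\begin{quote}
\propN{k}\quad If $\Dc$ is an adapted decomposition over a cell $B\subseteq\R^k$,
then $B$ is flat, and for each $j>k$ the singular points of $\R^j$ above $B$ form
a union of sections of $\Dc_j$.
\end{quote}
Property \propN{n} holds by definition. We call $\F$ \emph{normalisable} if
\propN{k} holds for every $k$.

\begin{proposition}\label{prop:minimum}
Let $\F$ be normalisable, and let $B\subseteq\R^k$ be a cell over which there is
an adapted decomposition. Then the iterated lifts of $B$ form a minimum
decomposition $\Nc(B)$ over $B$. Its restriction to any cell $B'\subseteq B$ is
$\Nc(B')$. In particular, $\F$ has a minimum CAD.
\end{proposition}
\begin{proof}
Let $\Dc$ be any adapted decomposition over $B$. By \propN{k} the cell $B$ is
flat, and the singular points above it form semialgebraic sets. So the functions
defining its iterated lifts are semialgebraic. These lifts therefore form an
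adapted decomposition $\Nc=\Nc(B)$, which does not depend on $\Dc$.

We show by induction on $j$ that each cell $C\in\Dc_j$ lies in a cell of $\Nc_j$.
For $j>k$, its projection lies in some $A\in\Nc_{j-1}$. By \propN{k}, the points
of $C$ are all singular or all regular. As $C$ is connected, it lies in a
connected component of the singular part or the regular part of $A\times\R$.
These components are the cells of $\Nc_j$ above $A$.

The claim about restrictions holds because the cuts of both decompositions are
given by the singular points.
\end{proof}

\paragraph{Merging.}
For $1\leq k\leq n$, the next property says that a cut which can be removed at one
point can be removed altogether.
\begin{quote}
\propM{k}\quad Let $\Dc$ be an adapted decomposition over a cell
$B\subseteq\R^{k-1}$. Let $U_0$ be a section of $\Dc_k$, with adjacent sectors
$U_-$ and $U_+$. If $U_0$ contains a regular point, then $U=U_-\cup U_0\cup U_+$
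is flat.
\end{quote}

\begin{lemma}\label{lem:descent}
Assume \propN{k}, where $k\geq1$.
\begin{enumerate}
\item The assertion of \propM{k} holds if $B$ is a point, or if $k=n$.
\item If \propM{k} holds, then so does \propN{k-1}.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Dc$ be adapted over $B\subseteq\R^{k-1}$. Every cell of $\Dc_k$ is flat by
\propN{k}. In the first claim, a flat open vertical interval through the regular
point meets all three of $U_-$, $U_0$ and $U_+$. If $k=n$, their labels therefore
agree. If $B$ is a point, then $U$ is covered by flat open intervals, and
Lemma~\ref{lem:flat} applies.

For the second claim, all points in sectors of $\Dc_k$ are regular, since these
sectors are flat. By \propM{k}, a section either consists of singular points, or
has a flat union $U$ with its neighbours, in which case it consists of regular
points. So the singular points in $B\times\R$ form a union of sections.

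These sections are flat. Each component of their complement in $B\times\R$ is
covered by sectors of $\Dc_k$ and flat sets $U$, all open in $B\times\R$, so it is
flat by Lemma~\ref{lem:flat}. Hence $B$ is flat. The assertion about singular
points in $\R^j$ for $j>k$ follows by applying \propN{k} to the cells of $\Dc_k$.
\end{proof}

\section{Limits of fibres}\label{sec:limits}

To prove \propM{k}, we need to understand the cuts above a sector as we move
towards an adjacent section. We do this under the following hypothesis.

\begin{definition}
A point of $\R^j$ is \emph{good} if it lies in an open box in $\R^j$ over which
there is an adapted decomposition, and \emph{bad} otherwise. The family $\F$ is
\emph{curtain-free} if, for $3\leq j\leq n$, each vertical line in $\R^j$ contains
only finitely many bad points.
\end{definition}

\begin{example}
Let $\F$ be defined by sign conditions on a finite set $\Pc_n$ of polynomials, and
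let $\Pc_j\subseteq\R[x_1,\dots,x_j]$ be its successive Collins projections.
Collins' theorem~\cite{Collins} gives an adapted decomposition over any cell of
$\R^j$ on which each member of $\Pc_j$ has constant sign. So every bad point is a
zero of a nonzero member of $\Pc_j$. Thus $\F$ is curtain-free if, for
$j\geq 3$, no nonzero member of $\Pc_j$ vanishes on an entire vertical line of
$\R^j$.
\end{example}

\noindent
For the rest of this section we assume that $\F$ is curtain-free and that its
members are locally closed. We fix $\ell\geq 2$, assume
$\propN{\ell},\dots,\propN{n}$, and consider levels $k$ with $\ell\leq k\leq n$.
At these levels every point is flat, and so has a weight. Every good point has a
flat open neighbourhood, all of whose points are regular.

\paragraph{Approaches.}
We use auxiliary parameter spaces to describe limits. This avoids any assumption
about how a cell meets its boundary in $\R^k$.

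\begin{definition}
An \emph{approach} of level $k$ consists of a space $Z$, a subset
$Z_\circ\subseteq Z$ and a continuous map $q:Z\to\R^k$, such that:
\begin{enumerate}
\item each point of $Z$ has a basis of open neighbourhoods $W$ for which
$W\cap Z_\circ$ is nonempty and connected;
\item the restriction of $q$ to $Z_\circ$ is flat.
\end{enumerate}
Its \emph{weight} is the weight of this restriction.
\end{definition}

The first condition makes $Z_\circ$ dense. It passes to nonempty open subsets of
$Z$, and to the pairs $(Z\times(0,1),\,Z_\circ\times(0,1))$ and
$(Z\times[0,\varepsilon],\,Z_\circ\times(0,\varepsilon])$.

\begin{lemma}\label{lem:extension}
For an approach of level $k<n$, the functions $\eta_1<\dots<\eta_m$ on $Z_\circ$
given by Definition~\ref{def:flat} extend uniquely to continuous maps
$Z\to[-\infty,+\infty]$.
\end{lemma}
\begin{proof}
The set of cluster values of $\eta_i$ at $z\in Z$ is the intersection of the
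closures of $\eta_i(W\cap Z_\circ)$, where $W$ runs through a basis as above.
These closures form a downward directed family of nonempty closed intervals in
$[-\infty,+\infty]$. Their intersection is therefore a nonempty closed interval.

If $t$ is a real cluster value, then $(q(z),t)$ lies in the closure of the
singular points, so it is bad. Since $k+1\geq 3$, there are only finitely many
such $t$. The interval is therefore a single point, and by compactness $\eta_i$
has a limit at $z$. A map from a dense subset to a compact Hausdorff space which
has a limit at every point extends uniquely to a continuous map.
\end{proof}

We keep the names $\eta_i$ for the extensions. Let $Z_*$ be the open subset of $Z$
where they are finite and pairwise distinct. It contains $Z_\circ$. From now on
$Z^a$ denotes the $a$th section or sector over $Z_*$, and $Z^a_\circ$ its part
over $Z_\circ$. With $q^a(z,t)=(q(z),t)$, these give $2m+1$ approaches of level
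$k+1$, which we again call \emph{lifts}.

\paragraph{Exact Points.}
We distinguish points at which no cell is lost in the limit from points at which
the limit is the correct decomposition.

\begin{definition}
Let $z$ be a point of an approach of level $k$. For $k=n$, let $L$ be the label on
$Z_\circ$. Then $z$ is \emph{nondegenerate} if $\lambda(q(z))\supseteq L$, and
\emph{exact} if $\lambda(q(z))=L$. For $k<n$:
\begin{enumerate}
\item $z$ is \emph{nondegenerate} if $z\in Z_*$, and each lift $Z^a$ has at least
one nondegenerate point above $z$;
\item $z$ is \emph{exact} if $z\in Z_*$, we have
$\Sigma(q(z))=\{\eta_1(z),\dots,\eta_m(z)\}$, and in each lift $Z^a$ every point
above $z$ is exact.
\end{enumerate}
\end{definition}

By downward induction, points of $Z_\circ$ are exact, exact points are
nondegenerate, and neither notion changes when $Z$ is replaced by an open
neighbourhood of $z$.

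\begin{lemma}\label{lem:exact}
Every approach has the following properties.
\begin{enumerate}
\item The nondegenerate points form an open set.
\item The map $q$ is flat on the set of exact points. In particular, if $z$ is
exact then $\omega(q(z))$ is the weight of the approach.
\item If $q$ is flat on $Y\subseteq Z$, then the exact points in $Y$ form a closed
subset of $Y$.
\item If $q(z)$ is good, then $z$ is exact.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the first three claims by downward induction on $k$.
\begin{enumerate}
\item For $k=n$ and $S\in L$, density gives $q(Z)\subseteq\overline S$. Since $S$
is open in $\overline S$, the set $q^{-1}(S)$ is open, and we intersect over
$S\in L$. For $k<n$, the nondegenerate set is the intersection of the images of
the nondegenerate sets of the lifts, under the open maps $Z^a\to Z_*$.

\item This is clear for $k=n$. For $k<n$, the functions $\eta_i$ enumerate
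$\Sigma(q(z))$ on the exact set. The resulting sections and sectors consist of
exact points of the $Z^a$, so $q^a$ is flat on them. The claim about weights
follows since the exact set contains $Z_\circ$.

\item Let $E$ be the set of exact points in $Y$, and let $z\in Y$ lie in its
closure. We may replace $Y$ by $E\cup\{z\}$. For $k=n$ the label is constant on
$Y$, so $z$ is exact. For $k<n$, flatness gives a continuous increasing
enumeration of $\Sigma(q(y))$ for $y\in Y$. It agrees with the $\eta_i$ on $E$,
and hence at $z$. So $z\in Z_*$, and the $\eta_i(z)$ enumerate $\Sigma(q(z))$.
Now $q^a$ is flat on the part of $Z^a$ above $Y$. The points above $E$ are exact
and dense in this part, so by induction all its points are exact.

\item The map $q$ is flat on an open neighbourhood $Y$ of $z$. The points of
$Y\cap Z_\circ$ are exact and dense in $Y$, so the third claim applies.\qedhere
\end{enumerate}
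\end{proof}

\paragraph{Semicontinuity.}
Nondegeneracy is an open condition, while exactness is closed along flat subsets.
We now show that they coincide wherever the weight is unchanged.

\begin{proposition}\label{prop:semi}
Let $z$ be a nondegenerate point of an approach of weight $\omega$. Then
$\omega(q(z))\geq\omega$, and if equality holds then $z$ is exact.
\end{proposition}
\begin{proof}
For level $n$ this follows from $\lambda(q(z))\supseteq L$. Let $k<n$, and assume
the result for all approaches of level $k+1$.

Put $u=q(z)$, and let $\omega_a$ be the weight of the lift $Z^a$, so that
$\omega=\sum_a\omega_a$. Choose a nondegenerate point $(z,t_a)$ of each $Z^a$. Then
$t_{2i}=\eta_i(z)$, and the inductive hypothesis gives
\begin{equation}\label{eq:lifts}
 \omega(u,t_a)\geq\omega_a\qquad(1\leq a\leq 2m+1).
\end{equation}
We proceed in three steps.

\medskip\noindent
\emph{Step 1: each point $(u,\eta_i(z))$ is singular.}
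Write $t=\eta_i(z)$, and suppose that $(u,t)$ is regular. Choose $\varepsilon>0$
such that the segment $\{u\}\times[t-\varepsilon,t+\varepsilon]$ is flat, and all
its points except possibly $(u,t)$ are good. The latter is possible because $\F$
is curtain-free. Decreasing $\varepsilon$, we find an open neighbourhood
$W\subseteq Z_*$ of $z$ on which
\[
 \eta_{i-1}<\eta_i-\varepsilon,\qquad \eta_i+\varepsilon<\eta_{i+1}.
\]
Define two maps
\[
 q_\pm:W\times[0,\varepsilon]\to\R^{k+1},\qquad
 q_\pm(y,e)=(q(y),\eta_i(y)\pm e).
\]
On $(W\cap Z_\circ)\times(0,\varepsilon]$, the map $q_\pm$ factors through
$Z^{2i\pm1}_\circ$. With this subset it is therefore an approach of level $k+1$
and weight $\omega_{2i\pm1}$.

For both approaches, the points $(z,e)$ with $e>0$ are exact by
Lemma~\ref{lem:exact}(4). Both maps are flat on $\{z\}\times[0,\varepsilon]$, so
$(z,0)$ is exact by Lemma~\ref{lem:exact}(3). Using Lemma~\ref{lem:exact}(2) and
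\eqref{eq:lifts}, we obtain
\begin{equation}\label{eq:oneway}
 \omega_{2i\pm1}=\omega(u,t)\geq\omega_{2i}.
\end{equation}
Nondegeneracy is open and $Z_\circ$ is dense, so there is some
$y\in W\cap Z_\circ$ such that $(y,0)$ is nondegenerate for both approaches. The
inductive hypothesis gives
\begin{equation}\label{eq:otherway}
 \omega_{2i}=\omega(q(y),\eta_i(y))\geq\omega_{2i\pm1}.
\end{equation}
By \eqref{eq:oneway}, equality holds in \eqref{eq:otherway}. Applying the
inductive hypothesis again, $(y,0)$ is exact for both approaches.

The points $(y,e)$ with $e>0$ are also exact, since $y\in Z_\circ$. So $q_+$ and
$q_-$ are flat on $\{y\}\times[0,\varepsilon]$. By Lemma~\ref{lem:flat}, the
segment
\[
 \{q(y)\}\times[\eta_i(y)-\varepsilon,\eta_i(y)+\varepsilon]
\]
is flat. Its midpoint is then regular, contradicting
$\eta_i(y)\in\Sigma(q(y))$.

\medskip\noindent
\emph{Step 2: the inequality.}
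We have $t_1<\dots<t_{2m+1}$, and the terms with even index belong to $\Sigma(u)$
by Step~1. So the points $(u,t_a)$ lie in distinct lifts of the flat point $u$.
Hence
\begin{equation}\label{eq:sum}
 \omega(u)\geq\sum_a\omega(u,t_a)\geq\sum_a\omega_a=\omega.
\end{equation}

\medskip\noindent
\emph{Step 3: the case of equality.}
Suppose $\omega(u)=\omega$. Weights are positive, so \eqref{eq:sum} shows that $u$
has exactly $2m+1$ lifts. Thus $\Sigma(u)=\{\eta_1(z),\dots,\eta_m(z)\}$. It also
shows that $\omega(u,t_a)=\omega_a$ for every $a$.

Let $Y$ be the fibre of $Z^a$ above $z$, which is a point or an interval. It maps
onto a lift of $u$, so $q^a$ is flat on $Y$, with weight $\omega_a$. By the
inductive hypothesis, the nondegenerate points in $Y$ are precisely the exact
ones. By Lemma~\ref{lem:exact} they form an open and closed subset of $Y$, and
this subset contains $(z,t_a)$. So every point of $Y$ is exact. As this holds for
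every $a$, the point $z$ is exact.
\end{proof}

\section{Existence of minimum decompositions}

We apply Proposition~\ref{prop:semi} to a sector together with an adjacent
section.

\begin{theorem}\label{thm:curtainfree}
Every finite curtain-free family of locally closed semialgebraic subsets of
$\R^n$ is normalisable, and so has a minimum CAD.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:descent} and downward induction, it suffices to prove \propM{k}
for $k\geq2$, assuming $\propN{k},\dots,\propN{n}$. The results of
Section~\ref{sec:limits} are then available with $\ell=k$.

Let $B$, $U_0$ and $U_\pm$ be as in \propM{k}, and let $p\in U_0$ be regular. The
cells $U_0$ and $U_\pm$ are flat by \propN{k}. The pair $(U_0\cup U_+,U_+)$ is
homeomorphic to $(B\times[0,1),B\times(0,1))$, and $B$ is locally connected. So
the inclusion of this pair in $\R^k$ is an approach.

A short vertical segment running upwards from $p$ is flat, and its points other
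than $p$ lie in $U_+$. So $p$ is exact by Lemma~\ref{lem:exact}(3). By
Lemma~\ref{lem:exact}(2), the cells $U_0$ and $U_+$ have equal weights.
Proposition~\ref{prop:semi} now shows that a point of $U_0$ is exact if and only
if it is nondegenerate. These points form a nonempty open and closed subset of
the connected set $U_0$, so all points of $U_0$ are exact.

It follows from Lemma~\ref{lem:exact}(2) that $U_0\cup U_+$ is flat. The same
argument applies to $U_0\cup U_-$. These two sets form a closed cover of $U$, so
$U$ is flat by Lemma~\ref{lem:flat}.
\end{proof}

\paragraph{Generic Coordinates.}
For $g\in\GL_n(\R)$, write $g\F=\{gS\mid S\in\F\}$.

\begin{lemma}\label{lem:generic}
For any finite semialgebraic family $\F$, there is a nonempty Zariski open subset
of $\GL_n(\R)$ on which $g\F$ is curtain-free.
\end{lemma}
\begin{proof}
Regard $G=\GL_n(\R)$ as an open subset of $\R^{n^2}$. Choose a CAD of
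$\R^{n^2}\times\R^n$ adapted to the sets $\{(g,gx)\mid g\in G,\ x\in S\}$, for
$S\in\F$. Fix $j$ with $3\leq j\leq n$, and let $W$ be the union of the open cells
of this CAD in $\R^{n^2}\times\R^j$. If $g\in G$ and $(g,p)\in W$, then $p$ is
good for $g\F$. Indeed, a small box $Q$ around $p$ has $\{g\}\times Q$ inside one
cell, and we can restrict the decomposition to it.

Let $H=\GL_j(\R)$ act on the first $j$ coordinates of $\R^n$. For $h\in H$, the
point $p$ is good for $g\F$ if and only if $hp$ is good for $hg\F$, as we see by
transporting a decomposition and restricting to a smaller box. So every bad point
of $g\F$ in $\R^j$ belongs to
\[
 X(g)=\{p\in\R^j\mid (hg,hp)\notin W\text{ for all }h\in H\}.
\]
These sets form a semialgebraic family, and $X(hg)=hX(g)$ for $h\in H$. Let $G_j$
be the set of $g\in G$ for which $X(g)$ contains no vertical interval, or
equivalently meets each vertical line in a finite set. It is semialgebraic.

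We claim that $G_j$ is dense. The complement of $W$ has dimension less than
$n^2+j$. So for $g$ in a dense subset of $G$, its fibre above $g$ has dimension
less than $j$. For such $g$, the set $X(g)$ lies in the zero set of a nonzero
polynomial $P$. Choose $h\in H$, arbitrarily close to the identity, such that the
homogeneous part of $P$ of highest degree does not vanish at $h^{-1}e_j$, where
$e_j$ is the last basis vector. Then $P\circ h^{-1}$ vanishes on $X(hg)$, and its
leading coefficient in $x_j$ is a nonzero constant. Hence $hg\in G_j$, proving the
claim.

The complement of a dense semialgebraic subset of $\R^{n^2}$ has dimension less
than $n^2$, so it lies in a proper algebraic subset. We finish by intersecting the
sets $G_j$.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $\F$ be a finite family of locally closed semialgebraic subsets of $\R^n$. For
every $g$ in a nonempty Zariski open subset of $\GL_n(\R)$, the family $g\F$ is
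normalisable, and so has a minimum CAD.
\end{theorem}
\begin{proof}
Combine Lemma~\ref{lem:generic} with Theorem~\ref{thm:curtainfree}.
\end{proof}

\noindent
A CAD is sign-invariant for a polynomial $f$ precisely when it is adapted to the
locally closed sets $\{f=0\}$ and $\{f>0\}$. So the theorem includes the statement
about sign-invariant CADs made in the introduction.

\section{Computing the minimum}

Michel, Mathonet and Z\'ena\"idi show that any adapted coarsening of an adapted
CAD can be reached by deleting sections one at a time, merging the cells above
them~\cite[Theorem~5.9]{MMZ2}. When a minimum exists, every maximal sequence of
these deletions therefore ends there. In general each deletion requires a
continuity test over the whole base cell. For a normalisable family, a test above
a single point is enough.

\begin{construction}[Normalisation]\label{con:normalise}
Let $\F$ be normalisable, and let $\Dc$ be an adapted decomposition over
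$B\subseteq\R^k$. If $k=n$, return $\Dc$. Otherwise proceed as follows.
\begin{enumerate}
\item Apply the construction recursively over each cell of $\Dc_{k+1}$.
\item Choose any point $b\in B$.
\item For each section $U_0$ of $\Dc_{k+1}$, let $J$ be the vertical interval
above $b$ in $U_-\cup U_0\cup U_+$. Restrict the results of Step~1 to the three
pieces of $J$. Mark $U_0$ if corresponding cells carry equal numbers of sections,
and the unions of corresponding cells form an adapted decomposition over $J$.
\item Delete the marked sections. For each, merge it with its adjacent sectors,
and merge the corresponding cells above them.
\end{enumerate}
\end{construction}

\noindent
Step~3 compares labels and tests finitely many semialgebraic functions for
continuity. It is thus a first-order condition, and is decidable when the data
and the point $b$ are defined over the real algebraic numbers.

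\paragraph{Correctness.}
The output depends neither on $\Dc$ nor on the chosen points.

\begin{proposition}
Construction~\ref{con:normalise} returns the minimum $\Nc(B)$.
\end{proposition}
\begin{proof}
This is clear for $k=n$. For $k<n$, Step~1 returns $\Nc(A)$ over each
$A\in\Dc_{k+1}$, by downward induction.

If $U_0$ is marked, then $J$ is flat by \propN{k+1}, so the point of $U_0$ above
$b$ is regular. Conversely, suppose this point is regular. By \propN{k} all of
$U_0$ is regular, so $J$ lies in a sector of $\Nc(B)$. By
Proposition~\ref{prop:minimum}, the decomposition $\Nc(J)$ exists and restricts to
the three decompositions considered in Step~3. Hence $U_0$ is marked.

The unmarked sections are therefore exactly the singular ones, and Step~4
produces the lifts of $B$ in $\R^{k+1}$. Over such a lift $A'$, the decomposition
$\Nc(A')$ restricts to $\Nc(A)$ for each $A\in\Dc_{k+1}$ contained in $A'$. So
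merging corresponding cells produces $\Nc(A')$.
\end{proof}

\section{Surfaces}\label{sec:surfaces}

For sets of dimension at most two, curtains do no harm. The reason is that the
fibres relevant to \propM{k} are finite, and flatness then has a direct
description.

Let $V$ be the union of the members of $\F$, and for $u\in\R^k$ write
$V_u\subseteq\R^{n-k}$ for its fibre. We say that a continuous map $q:Z\to\R^k$
\emph{has sheets} if there are continuous maps $v_1,\dots,v_r:Z\to\R^{n-k}$, where
$r\geq0$, with the following properties:
\begin{enumerate}
\item the points $v_i(z)$ list $V_{q(z)}$ in strictly increasing lexicographic
order;
\item the labels $\lambda(q(z),v_i(z))$ do not depend on $z$;
\item for $i\neq i'$, the first position at which $v_i(z)$ and $v_{i'}(z)$ differ
does not depend on $z$.
\end{enumerate}
We call $r$, together with these labels and positions, the \emph{pattern} of the
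sheets.

\begin{lemma}\label{lem:sheets}
If $q$ is flat and $V_{q(z)}$ is finite for some $z$, then $q$ has sheets.
Conversely, if $q$ has sheets then it is flat.
\end{lemma}
\begin{proof}
If $q$ is flat, its iterated lifts partition $Z\times\R^{n-k}$ into sets of
constant label. An iterated lift involving a sector has an infinite fibre above
every $z$. So if some $V_{q(z)}$ is finite, the lifts with nonempty label involve
only sections. They are the graphs of the required maps.

We prove the converse by downward induction, the case $k=n$ being clear. Let
$k<n$, put $u=q(z)$, and let $T$ be the set of first coordinates of points of
$V_u$. A vertical interval above $u$ which avoids $T$ has sheets with $r=0$, and
so is flat. On an interval around a point of $T$, the fibres of $V$ are finite but
not of constant size, so this interval is not flat by the first claim. Thus
$\Sigma(u)=T$. The distinct first coordinates of the $v_i$ give a continuous
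increasing enumeration of this set. Each resulting lift has sheets, and so is
flat.
\end{proof}

\begin{theorem}\label{thm:surfaces}
Every finite family of locally closed semialgebraic subsets of $\R^n$ of
dimension at most two is normalisable, and so has a minimum CAD.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:descent}, it suffices to prove \propM{k} assuming \propN{k}, in
the case that $k<n$ and $\dim B\geq1$. Let $J\subseteq U$ be a flat open vertical
interval through a regular point $p\in U_0$.

The sectors $U_\pm$ have dimension at least two. Above them $V$ is a union of
cells of dimension at most two, so its fibres there are finite. The sets $U_-$,
$U_0$, $U_+$ and $J$ are flat, and $J$ meets the other three. By
Lemma~\ref{lem:sheets} all four have sheets, with the same pattern. Listing the
fibres lexicographically therefore gives maps $v_1,\dots,v_r$ on $U$, continuous
on each of these four sets. If they are continuous on $U$, then $U$ is flat by
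Lemma~\ref{lem:sheets}.

Fix $v=v_i$, and a member $S\in\F$ containing its graph. Let $A$ be the set of
$u\in U_0$ at which $v|_{U_+}$ has limit $v(u)$. By symmetry between $U_+$ and
$U_-$, it is enough to show $A=U_0$.

Take any $u_0\in U_0$. Since $S$ is locally closed, and the sheets over $U_0$ are
continuous and disjoint, we can choose a closed ball $K$ centred at $v(u_0)$ and
an open neighbourhood $W$ of $u_0$ in $U$ such that:
\begin{itemize}
\item $S\cap(W\times K)$ is closed in $W\times K$;
\item for $u\in W\cap U_0$, we have $V_u\cap K=\{v(u)\}$, and $v(u)$ is interior
to $K$.
\end{itemize}
For $u\in W\cap U_0$, any cluster value of $v|_{U_+}$ at $u$ which lies in $K$
must then equal $v(u)$. In particular there is none on the compact set
$\partial K$. So $u$ has an open neighbourhood $W'\subseteq W$ such that
$W'\cap U_+$ is connected and its image under $v$ avoids $\partial K$.

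This image lies either inside $K$ or outside it. In the first case, compactness
and the uniqueness of cluster values give $W'\cap U_0\subseteq A$. In the second,
$W'\cap U_0$ is disjoint from $A$. Hence $A$ is open and closed in $U_0$. For
$u=u_0=p$ the second case is impossible, as $v$ is continuous along $J$. So $A$ is
nonempty, and $A=U_0$.
\end{proof}

\noindent
Proper algebraic subsets of $\R^3$ have dimension at most two, so this contains
Michel's theorem on algebraic sets~\cite{Michel} as a special case.

\section{Examples}

We finish with two sets that have no minimum CAD. Both use the following test.

\begin{lemma}\label{lem:obstruction}
Let $B\subseteq\R^k$ be a cell of an adapted CAD, where $k<n$, and let $b\in B$.
Suppose that there is an adapted decomposition over $\{b\}\times\R$, but none over
$B\times\R$. Then $\F$ has no minimum CAD.
\end{lemma}
\begin{proof}
Let $\Cc$ be the given CAD. By adding the points $(b_1,\dots,b_i)$ as sections
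where necessary, for $i=1,\dots,k$ in turn, we refine it so that $\{b\}$ is a
cell. Replacing the decomposition over $b$ gives an adapted CAD $\Cc'$ in which
$\{b\}\times\R$ is a cell.

Suppose $\Mc$ is a minimum. Since $\Cc$ refines it, $\Mc$ has a cell
$B'\supseteq B$. Since $\Cc'$ refines it, $\Mc_{k+1}$ has no section above $b$,
and hence none above $B'$. So $B'\times\R$ is a cell of $\Mc$, and restriction
gives an adapted decomposition over $B\times\R$. This is a contradiction.
\end{proof}

\noindent
In both examples the coordinates of $\R^4$ are $(x,y,z,w)$, in this order.

\begin{example}[A nonsingular hypersurface]\label{ex:hypersurface}
Let $V\subseteq\R^4$ be the zero set of
\[
 f=zw^2+y^2(z+x^2)w^4-1.
\]
We have $w\neq0$ on $V$. With $s=1/w^2$, the equation becomes
\[
 s^2-zs-y^2(z+x^2)=0,\qquad s>0.
\]
Put $\beta(x,y)=-x^2$ for $y\neq0$, and $\beta(x,0)=0$. If $z\leq\beta(x,y)$, all
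coefficients of this quadratic are nonnegative, so it has no positive root. If
$z>\beta(x,y)$ it has exactly one: for $y\neq0$ its constant term is negative, and
for $y=0$ it is $s(s-z)$. This root is
\[
 s=\tfrac12\Bigl(z+\sqrt{z^2+4y^2(z+x^2)}\Bigr).
\]
So $V$ consists of the two graphs $w=\pm s^{-1/2}$ over the set
$\Omega=\{z>\beta(x,y)\}$, on which $s$ is continuous. On $V$ we have
$y^2(z+x^2)\geq0$, and therefore
\[
 w\,\partial_w f=2+2y^2(z+x^2)w^4>0.
\]
Thus $V$ is a nonsingular hypersurface.

We obtain an adapted CAD by leaving the $x$-axis uncut, then cutting along $y=0$,
along $z=\beta(x,y)$, and finally along the two graphs. So $B=\R$ is a cell of an
adapted CAD. Since $\beta(0,y)=0$ for all $y$, the last two steps also give an
adapted decomposition over $\{0\}\times\R$.

Suppose there were an adapted decomposition over $\R^2$. The projection $\Omega$
of $V$ would be a union of its cells in $\R^3$, and the lowest of these would be a
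sector with lower bound $\beta$. But $\beta$ is discontinuous at $(1,0)$. By
Lemma~\ref{lem:obstruction}, the hypersurface $V$ has no minimum CAD.
\end{example}

\begin{theorem}
Let $0\leq d<n$. Every real algebraic subset of $\R^n$ of dimension $d$ has a
minimum CAD if and only if $d\leq2$.
\end{theorem}
\begin{proof}
For $d\leq2$, apply Theorem~\ref{thm:surfaces}. For $d\geq3$, take
$V\times\R^{d-3}\times\{0\}^{n-d-1}$, with $V$ as in
Example~\ref{ex:hypersurface}. The decompositions constructed there extend to this
set, by cutting at zero in each of the last $n-d-1$ coordinates. Its projection to
$\R^3$ is still $\Omega$, so the same argument shows that it has no minimum.
\end{proof}

\begin{example}[A failure that survives perturbation]\label{ex:robust}
Let $S=S_1\cup S_2$, where
\[
 S_1=\{w=0,\ z\leq0\},\qquad S_2=\{w=|x|+z-y,\ z>y\}.
\]
These pieces are disjoint, since $w>0$ on $S_2$. Their edges
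\[
 E_1=\{w=0,\ z=0\},\qquad E_2=\{w=|x|,\ z=y\}
\]
meet only at the origin. The set $S$ is not locally closed, because the points
$(x,0,0,|x|)$ with $x\neq0$ lie in $\overline S\setminus S$ and converge to
$0\in S$. We show that $gS$ has no minimum CAD for any $g$ sufficiently close to
the identity.

Let $\varphi:\R^a\to\R^{4-a}$ be Lipschitz, and let $\pi$ be the projection to
$\R^a$. The map $p\mapsto\pi g(p,\varphi(p))$ differs from the identity by a map
whose Lipschitz constant tends to zero as $g$ tends to the identity. For $g$ close
enough it is therefore a bi-Lipschitz homeomorphism of $\R^a$, and $g$ carries the
graph of $\varphi$ to another Lipschitz graph.

Apply this to the hypersurfaces $w=0$ and $w=|x|+z-y$, and to the two edges. The
images of the hypersurfaces are graphs of continuous semialgebraic functions
$f_1,f_2$ on $\R^3$. The edge $gE_i$ is the part of the graph of $f_i$ above a
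surface $z=h_i(x,y)$. Since $z$ vanishes on $E_1$ and $z-y$ vanishes on $E_2$, the
Lipschitz constants of $h_1$ and $h_2-y$ tend to zero as $g$ tends to the
identity. The homeomorphisms of $\R^3$ carry the two sides of each projected edge
to the corresponding sides of its image. Hence
\[
 gS_1=\{w=f_1,\ z\leq h_1\},\qquad gS_2=\{w=f_2,\ z>h_2\}.
\]

Take $g$ so close to the identity that $h_2-h_1-y$ has Lipschitz constant less
than $1/2$. Then $h_2-h_1$ is strictly increasing in $y$, and vanishes exactly on
the graph $B$ of a continuous semialgebraic function $y=c(x)$, with $c(0)=0$.

Leave the $x$-axis uncut, cut the plane along $B$, and cut $\R^3$ along $h_1$ and
$h_2$, which give a single section above $B$. Above each resulting cell, cut along
those pieces $gS_i$ which are present. Where both are present they are disjoint,
and so are strictly ordered. This gives an adapted CAD having $B$ as a cell.

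Above $B\times\R$, the set $gS$ is the graph of a single function, equal to $f_1$
for $z\leq h_1$ and to $f_2$ for $z>h_1$. Its restriction to the vertical line
above $b\in B$ is continuous precisely when the two edges meet above $b$, which
happens only for $b=(0,0)$. So there is an adapted decomposition over
$\{(0,0)\}\times\R$, but none over $B\times\R$. By Lemma~\ref{lem:obstruction},
the set $gS$ has no minimum CAD. Thus local closedness cannot be omitted from
Theorem~\ref{thm:generic}.
\end{example}

\end{document}
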